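\documentclass[12pt,a4paper]{amsart}
\usepackage[top=40mm, bottom=40mm, left=35mm, right=35mm]{geometry}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\orb}{orb}
\numberwithin{equation}{section}

\begin{document}
\title{Why do minimal closed subsets force equicontinuity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Li, Oprocha, Ye and Zhang: a t.d.s. $(X,T)$ is equicontinuous if and only if the induced t.d.s. $(K(X),T_K)$ on its closed subsets is equicontinuous, or distal, or pointwise minimal. The main implication takes one paragraph and tests only two closed sets, a pair of points and a convergent sequence. The whole proof rests on compactness and quotes no theorem of topological dynamics.
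\end{abstract}

\maketitle

\section{Introduction}

By a \textit{topological dynamical system} (t.d.s.) $(X,T)$ we mean a continuous surjection $T$ of a compact metric space $X$. Taking images of closed sets gives a second t.d.s. $(K(X),T_K)$. Its dynamics was studied already by Koo \cite{Koo75} and by Bauer and Sigmund \cite{BS75}. The latter proved that $K(X)$ is equicontinuous exactly when $X$ is, and that distality need not pass from $X$ to $K(X)$.

\medskip
Li, Oprocha, Ye and Zhang \cite[Theorem 3.4]{LOYZ} showed that on $K(X)$ the notions of equicontinuity, distality and pointwise minimality all coincide. The main point is that pointwise minimality of $K(X)$ forces equicontinuity of $X$. Their proof first shows that $T$ is distal, hence invertible with a distal inverse. It then obtains local almost periodicity from syndetic return times. Finally it reproves Gottschalk's theorem \cite{Got56} that a distal, locally almost periodic system is equicontinuous, by showing that the regionally proximal relation is trivial.

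The distal case was found independently by Akin, Auslander and Nagar \cite{AAN}. They apply, to a pair of closed sets, Ellis's theorem \cite{E58} that distal systems are pointwise minimal. As reported in \cite{HL}, the journal version of their paper covers pointwise minimality too. Morales \cite{Mor} proved the related fact that a homeomorphism is equicontinuous if no point is proximal to a closed set not containing it. His proof uses the theorems of both Ellis and Gottschalk.

\medskip
In this note we prove the full theorem (see Theorem \ref{main}) without these tools. If equicontinuity fails, then arbitrarily small closed sets have limit sets containing one fixed pair of distinct points. This pair can never be squeezed together, so the limit sets cannot return to the small sets they came from (see Lemma \ref{minimal}). This one observation replaces invertibility, syndetic sets, local almost periodicity and regional proximality. A reader who accepts the classical implications, as is done in \cite{LOYZ}, needs nothing more. We prove those as well, and we treat the distal case directly (see Lemma \ref{distal}), so that even Ellis's theorem is not needed.

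\medskip
Several ingredients come from earlier work. Testing minimality on two-point sets and on small sets around a point is taken from \cite{LOYZ}. Passing to a limit in the hyperspace and asking whether it can return is the pattern of the proof in \cite{AAN}. Property \eqref{star} below, and its use to pull back a limit point, appear for homeomorphisms in \cite[Section 2]{Mor}. What we add is the comparison of diameters in Lemma \ref{minimal} and the final step of Lemma \ref{distal}. Our comparison with \cite{AAN} refers to the preprint; we have not been able to consult the proofs in its journal version or in \cite{Koo75}.

\section{Preliminaries}

We write $\Z_+$ for the set of nonnegative integers and $d$ for the metric of $X$. Only forward iterates are used, and $T$ is not assumed to be invertible.

\subsection{Recurrence, distality and equicontinuity}

Let $(X,T)$ be a t.d.s. and put $\orb(x)=\{T^nx\colon n\in\Z_+\}$. A point $x$ is \textit{recurrent} if $T^{p_i}x\to x$ for some $p_i\to+\infty$. It is \textit{minimal} if its orbit closure is a minimal subsystem, that is, if
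$$x\in\ol{\orb(y)}\quad\text{for every } y\in\ol{\orb(x)}.$$
The system is \textit{pointwise minimal} if all its points are minimal.

Points $x,y$ are \textit{proximal} if $\inf_{n\in\Z_+}d(T^nx,T^ny)=0$, and the system is \textit{distal} if no two distinct points are proximal. It is \textit{equicontinuous} if for each $\ep>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $d(T^nx,T^ny)<\ep$ for all $n\in\Z_+$. By compactness, this is the same as equicontinuity at every point.

The next two lemmas are standard. We include their proofs to keep the note self-contained.

\begin{lem}\label{seq}
If $(X,T)$ is not equicontinuous, then there are points $x,x_i,u,v\in X$ and times $n_i\in\Z_+$ such that
\begin{equation}\label{split}
x_i\to x,\qquad T^{n_i}x\to u,\qquad T^{n_i}x_i\to v,\qquad u\neq v.
\end{equation}
\end{lem}

\begin{proof}
Take $\ep>0$ and $y_i,z_i,n_i$ with $d(y_i,z_i)\to0$ and $d(T^{n_i}y_i,T^{n_i}z_i)\ge\ep$. Along a subsequence, $y_i$ and $z_i$ tend to a point $x$, and $T^{n_i}x$, $T^{n_i}y_i$, $T^{n_i}z_i$ converge. The last two limits are distinct, so one of them differs from the first.
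\end{proof}

\begin{lem}\label{classical}
An equicontinuous t.d.s. $(X,T)$ is distal and pointwise minimal.
\end{lem}

\begin{proof}
Let $\ep>0$ be arbitrary and let $\delta$ be given by equicontinuity. For $x\in X$ choose points $z_n$ with $T^nz_n=x$. By compactness there are $m<n$, with $n-m$ as large as we wish, such that $d(z_m,z_n)<\delta$. Applying $T^n$ gives $d(T^{n-m}x,x)<\ep$. Thus every point is recurrent, and the same argument applies to $(X\times X,T\times T)$.

If $x,y$ are proximal, then $d(T^nx,T^ny)<\delta$ for some $n$, so $d(T^px,T^py)<\ep$ for all $p\ge n$. Recurrence of $(x,y)$ gives $d(x,y)\le\ep$. Hence $x=y$.

If $y\in\ol{\orb(x)}$, then $d(T^nx,y)<\delta$ for some $n$, so $d(T^px,T^{p-n}y)<\ep$ for all $p\ge n$. Recurrence of $x$ gives $d(x,\orb(y))\le\ep$. Hence $x\in\ol{\orb(y)}$.
\end{proof}

\subsection{Hyperspace}

The set $K(X)$ of non-empty closed subsets of $X$ is compact in the Hausdorff metric
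$$d_H(A,B)=\max\Big\{\max_{a\in A}d(a,B),\ \max_{b\in B}d(b,A)\Big\}$$
(see \cite[Chapter IV]{Nad92}). The map $T_K(A)=TA$ is continuous, and it is onto because $T(T^{-1}A)=A$. So $(K(X),T_K)$ is a t.d.s.

Two facts are immediate from the definition of $d_H$. The function $\diam$ is continuous on $K(X)$; in particular, a limit of singletons is a singleton. Also, if $A_i\to B$ and points $a_i\in A_i$ converge to $a$, then $a\in B$.

\section{Pointwise minimality}

The mechanism of the proof can be seen in a familiar distal system.

\begin{exam}\label{twist}
Let $X=[0,1]\times\R/\Z$ with the maximum metric, and let $T(r,\theta)=(r,\theta+r)$. The points $u=(0,0)$ and $v=(0,1/2)$ are fixed. Put $x_i=(1/(2i),0)$ and $A=\{u,x_2,x_3,\dots\}$, a closed set of diameter $1/4$. Since $T^ix_i\to v$, any limit point $B$ of the sequence $T^iA$ contains both $u$ and $v$. All iterates of $B$ therefore have diameter at least $1/2$ and stay away from $A$. So $A$ is not a minimal point of $K(X)$.
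\end{exam}

In general $u$ and $v$ are not fixed, but it is enough that their orbits stay apart.

\begin{lem}\label{minimal}
If $(K(X),T_K)$ is pointwise minimal, then $(X,T)$ is equicontinuous.
\end{lem}

\begin{proof}
Suppose not, and take $x,x_i,u,v,n_i$ as in \eqref{split}. The orbit closure of $\{u,v\}$ in $K(X)$ contains no singleton, since otherwise, by minimality, $\{u,v\}$ would be a limit of singletons. By compactness,
$$\delta=\inf_{n\in\Z_+}d(T^nu,T^nv)>0.$$
After dropping finitely many terms, the closed set $A=\{x,x_1,x_2,\dots\}$ has diameter less than $\delta$. Let $B\in K(X)$ be a limit point of the sequence $T^{n_i}A$. Then $u,v\in B$, so $\diam T^nB\ge\delta>\diam A$ for all $n\in\Z_+$. Thus $B\in\ol{\orb(A)}$ but $A\notin\ol{\orb(B)}$, which contradicts the minimality of $A$.
\end{proof}

The next lemma would follow from Lemma \ref{minimal} and Ellis's theorem. A direct proof is also short.

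\begin{lem}\label{distal}
If $(K(X),T_K)$ is distal, then $(X,T)$ is equicontinuous.
\end{lem}

\begin{proof}
For any $y,y_i\in X$ and $k_i\in\Z_+$ we have
\begin{equation}\label{star}
d(T^{k_i}y,T^{k_i}y_i)\to0\quad\Longrightarrow\quad y_i\to y.
\end{equation}
Otherwise, along a subsequence, all $y_i$ lie in a closed set $F$ with $y\notin F$. Then $F$ and $F\cup\{y\}$ are distinct and proximal, because
$$d_H\big(T^{k_i}F,\,T^{k_i}(F\cup\{y\})\big)\le d(T^{k_i}y,T^{k_i}y_i)\to0.$$

It follows that every pair $(a,b)\in X\times X$ is recurrent. Indeed, choose $k_i$ such that $T^{k_i}a$ and $T^{k_i}b$ converge and $q_i=k_{i+1}-k_i\to+\infty$. Then $d(T^{k_i}a,T^{k_i}T^{q_i}a)\to0$, so $T^{q_i}a\to a$ by \eqref{star}. Likewise $T^{q_i}b\to b$.

Suppose now that \eqref{split} holds, and choose $w_i$ with $T^{n_i}w_i=u$. Since $T^{n_i}x\to u$, \eqref{star} gives $w_i\to x$. By recurrence of $(w_i,x_i)$ there is $m_i\in\Z_+$ such that $T^{m_i+n_i}$ moves each of $w_i$ and $x_i$ by less than $1/i$. Hence
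$$T^{m_i}u=T^{m_i+n_i}w_i\to x\qquad\text{and}\qquad T^{m_i}(T^{n_i}x_i)\to x.$$
Applying \eqref{star} with $y=u$ and $y_i=T^{n_i}x_i$ gives $T^{n_i}x_i\to u$. So $u=v$, a contradiction. By Lemma \ref{seq}, $(X,T)$ is equicontinuous.
\end{proof}

We can now put the pieces together.

\begin{thm}[{\cite[Theorem 3.4]{LOYZ}}]\label{main}
For every t.d.s. $(X,T)$ these four conditions are equivalent:
\begin{enumerate}
\item\label{c1} $(X,T)$ is equicontinuous;
\item\label{c2} $(K(X),T_K)$ is equicontinuous;
\item\label{c3} $(K(X),T_K)$ is distal;
\item\label{c4} $(K(X),T_K)$ is pointwise minimal.
\end{enumerate}
\end{thm}

\begin{proof}
Assume \eqref{c1}, and let $\delta$ correspond to $\ep$. If $d_H(A,B)<\delta$, then each point of either set is at distance less than $\delta$ from a point of the other. So $d_H(T^nA,T^nB)<\ep$ for all $n\in\Z_+$, which is \eqref{c2}. By Lemma \ref{classical} applied to $(K(X),T_K)$, \eqref{c2} implies both \eqref{c3} and \eqref{c4}. Each of these implies \eqref{c1}, by Lemmas \ref{distal} and \ref{minimal} respectively.
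\end{proof}

\begin{rem}
The proof of Lemma \ref{minimal} gives more than is stated.
\begin{enumerate}
\item It uses the minimality only of closed sets with at most one accumulation point. Finite sets would not suffice. In Example \ref{twist} every finite set lies in a finite union of invariant circles. Such a union is an equicontinuous subsystem, so every finite set is a minimal point by Theorem \ref{main}.

\item It uses neither surjectivity nor commutativity, and the metric can be dropped as well. Let a monoid $S$ act by continuous maps on a compact Hausdorff space $X$. Suppose that $K(X)$, with the Vietoris topology, is pointwise minimal. If the action is not equicontinuous, there are nets with $x_i\to x$, $s_ix\to u$ and $s_ix_i\to v\ne u$. As before, the closure $R$ of $\{(su,sv)\colon s\in S\}$ misses the diagonal. Take an open set $U\ni x$ with $(U\times U)\cap R=\emptyset$, a closed neighborhood $A\subset U$ of $x$, and a cluster point $B$ of the net $s_iA$. Then $u,v\in B$, while minimality of $A$ gives $s\in S$ with $sB\subset U$. This contradicts the choice of $U$, so the action is equicontinuous.
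\end{enumerate}
\end{rem}

\end{document}
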